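\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\begin{frontmatter}
\title{Asymptotic normality and minimax rates for fractionally cointegrated systems of unknown structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Fractionally cointegrated time series are linear mixtures of processes with different memory parameters. The quantities of interest are these parameters, their multiplicities and the cointegrating spaces. We treat the semiparametric problem in any fixed dimension, with unknown multiplicities, unknown phases and arbitrary gaps between the parameters. The processes are linear, and may be non-Gaussian and non-stationary. We estimate the matrix that carries the wavelet covariance from one scale to the next. This recovers the structure of the system and gives jointly asymptotically Gaussian estimators, under a bandwidth condition that does not involve the gaps. We also determine the minimax rate for a cointegrating space. For a gap $\nu$ and a smoothness $\beta$, it is $n^{-(\beta+\nu)/(2\beta+1)}$ if $\nu<1/2$, $(n\log n)^{-1/2}$ if $\nu=1/2$, and $n^{-\nu}$ if $\nu>1/2$.
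\end{abstract}
\end{frontmatter}

\section{Introduction}

A multivariate time series is fractionally cointegrated when some linear combinations of its components have shorter memory than the components themselves. The notion goes back to Granger \cite{Granger} and Engle and Granger \cite{EG}. It describes long-run equilibria in economics and finance, and it arises whenever sensors record a mixture of long-range dependent sources.

Beyond dimension two, several memory levels may coexist, each with its own multiplicity. One has to find this structure, to estimate the levels, and to estimate the spaces of vectors that cancel the highest levels. The difficulty depends on the gaps between consecutive levels. Cointegration is called weak when the gap is below $1/2$ and strong when it is above.

We work in the semiparametric setting, where the spectrum is specified only near the origin. Robinson and Yajima \cite{RY} determine the cointegrating rank among series with a common memory parameter. Chen and Hurvich \cite{CH} study the general model with several levels. They estimate the spaces by eigenvectors, at rate $n^{-\nu}$ for a gap $\nu$, and the levels from the residuals. Their normal limit for the levels requires gaps larger than $1/2$. Joint local Whittle estimation covers weak cointegration, in the bivariate models of Robinson \cite{Rob08}, Shimotsu \cite{Shi12} and Baek et al.\ \cite{BKP}. Hualde and Robinson \cite{HR} handle weak and strong relations in higher dimension, given the structure of the system and preliminary estimates of the levels.

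Wavelet methods have been developed in parallel. Abry and Didier \cite{AD} regress the log-eigenvalues of wavelet covariances on the log-scale. Their normal limit is for Gaussian processes with distinct exponents, and their scales must grow at a speed dictated by the smallest gap. Abry et al.\ \cite{ADL} jointly diagonalize two wavelet covariances, for independent Gaussian sources with distinct exponents.

Two questions are left open by these works, as far as we know. In a system of unknown structure with arbitrary gaps, can all the levels be estimated as fast as in the univariate case, with a Gaussian limit? And what is the best possible rate for the cointegrating spaces? This paper answers both.

Our starting point is the approach of Gannaz \cite{Gannaz}, which extends that of Roueff and Taqqu \cite{RT} to multivariate series without cointegration. Once each component is normalized by its own power of the scale, the wavelet coefficients form a decimated linear process. This process is close to an $m$-dependent one, so its sample covariances are jointly Gaussian across scales. Under cointegration the normalization acts in an unknown basis, and it cannot be performed. We therefore build an estimator that is equivariant under all linear maps, so that the normalization is needed only in the proofs. The main new step is a rigidity property. A matrix that nearly carries each wavelet covariance to the next need not be close to the true scaling matrix, but it has nearly the same eigenvalue moduli and spectral projectors.

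Section~\ref{sec:model} sets out the model and the wavelet transform. Section~\ref{sec:cov} deals with the sample wavelet covariances. The estimators and their limit laws are in Section~\ref{sec:est}, and the minimax rates in Section~\ref{sec:minimax}. Section~\ref{sec:ex} works through an example. All proofs are in the appendices.

\section{The semiparametric fractional cointegration framework}\label{sec:model}

Let $X=\{X_t,\,t\in\Z\}$ take values in $\R^p$. Its memory parameters are real numbers $d_1\ge\dots\ge d_p$. Put $D=\diag(d_1,\dots,d_p)$ and $x^D=\diag(x^{d_1},\dots,x^{d_p})$ for $x>0$. The distinct values $\delta_1>\dots>\delta_r$ of the $d_a$ are the \emph{levels}, and $p_1,\dots,p_r$ are their multiplicities. Let
\[
q_k=p_1+\dots+p_k,\qquad \nu_k=\delta_k-\delta_{k+1}.
\]
Blocks of a matrix always refer to the partition $(p_1,\dots,p_r)$, and $\Pi_k$ is the coordinate projector on block $k$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $A^*$ for the conjugate transpose. For two subspaces, $\dist$ is the operator norm of the difference of their orthogonal projectors.

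\subsection{Linear decomposition}

Fix an integer $M\ge1$ and let $Y=\nabla^MX$, where $\nabla X_t=X_t-X_{t-1}$. We observe $X_{1-M},\dots,X_n$, and hence $Y_1,\dots,Y_n$.
\begin{enumerate}[label=(M\arabic*)]
\item $Y_t=\sum_{v\in\Z}A_v\epsilon_{t-v}$, with real square-summable $p\times p$ matrices $A_v$. The $\epsilon_t$ are i.i.d., centered, with identity covariance and $\E|\epsilon_0|^4\le L$.
\item We have $d_1\le M$, and there is a real invertible matrix $P$ such that
\[
\sum_vA_ve^{-iv\lambda}=(1-e^{-i\lambda})^M\,P\,\lambda^{-D}B(\lambda),\qquad 0<\lambda\le\pi .
\]
\item There are a complex invertible matrix $B_0$ and $\beta\in(0,2]$ such that $\|B(\lambda)-B_0\|\le L\lambda^\beta$ on $(0,\pi]$.
\end{enumerate}
The model allows non-stationarity and polynomial trends of degree less than $M$. Since $B_0$ is complex, the phases at the origin are free. For instance, let $X=PU$, where $U$ is a vector ARFIMA process whose short-memory part has a nonsingular spectral density at zero. The assumptions then hold with $\beta=1$.

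For $k<r$, let $F_k$ be the span of the first $q_k$ columns of $P$. The process $z^TX$ has memory at most $\delta_{k+1}$ if and only if $z\perp F_k$. Thus $F_k^\perp$ is the $k$th \emph{cointegrating space}, and it is identified although $P$ is not. Estimating $F_k$ or $F_k^\perp$ is the same problem.

Given $D$, $B_0$, $\beta$ and $L\ge p(p+2)$, let $\mathcal P$ be the class of models satisfying (M1)--(M3) with $\|P\|\le L$ and $\|P^{-1}\|\le L$. This class contains Gaussian models. Our estimators use neither $D$, nor $B_0$, nor $L$. Constants $C$ may depend on $\mathcal P$ and on the fixed tuning parameters.

\subsection{Wavelet representation}

We use a function $\chi$, a ratio $\rho$, a number of steps $\Delta$ and a base scale $s=s_n$.
\begin{enumerate}[label=(W\arabic*)]
\item $\chi$ is $C^\infty$ on $\R$, positive on $(0,1)$ and zero elsewhere.
\item $\rho>1$ and the integer $\Delta\ge p(p+1)/2$ are fixed.
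\item $s\to\infty$ and $s/n\to0$.
\end{enumerate}
The wavelet coefficient at scale $x\ge1$ and time $t$ is
\[
W(x,t)=x^{M-1/2}\sum_{v\in\Z}\chi\Big(\frac{t-v}{x}\Big)Y_v .
\]
This is a discrete transform of $X$ with mother wavelet $\chi^{(M)}$. With $I=\{\lceil s\rho^\Delta\rceil,\dots,n\}$, the sample wavelet covariances are
\[
\hat S_u=\frac1{|I|}\sum_{t\in I}W(s\rho^u,t)W(s\rho^u,t)^T,\qquad u=0,\dots,\Delta .
\]

\section{Asymptotic normality of sample wavelet covariances}\label{sec:cov}

The normalized covariances, which cannot be computed from the data, are
\[
S_u^\circ=S_u^\circ(s)=(Ps^D)^{-1}\hat S_u\,(Ps^D)^{-T}.
\]
Let $\hat\chi(\xi)=\int\chi(y)e^{-iy\xi}dy$. For $\xi>0$, define
\[
\Phi_u(\xi)=\rho^{u(M+1/2)}\,\hat\chi(\rho^u\xi)\,(i\xi)^M\,\xi^{-D}B_0,\qquad \Phi_u(-\xi)=\overline{\Phi_u(\xi)} .
\]
The matrix $G=(2\pi)^{-1}\int_\R\Phi_0\Phi_0^*$ is real and positive definite. Since $\Phi_u(\xi)=\rho^{u/2}\rho^{uD}\Phi_0(\rho^u\xi)$, we have
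\begin{equation}\label{eq:S}
S_u:=\frac1{2\pi}\int_\R\Phi_u\Phi_u^*=T_0^u\,G\,T_0^u,\qquad T_0=\rho^D .
\end{equation}

\begin{prop}\label{prop:mom}
Assume (W1)--(W2). For all models in $\mathcal P$ and all $1\le s\le s'\le n/(2\rho^\Delta)$, we have $\|\E S_u^\circ(s)-S_u\|\le Cs^{-\beta}$. The covariance between any entry of $S^\circ_u(s)$ and any entry of $S^\circ_{u'}(s')$ is at most $Cs/n$ in absolute value.
\end{prop}

\begin{thm}\label{thm:cov}
Assume (M1)--(M3) and (W1)--(W3). Then $\sqrt{n/s}\,(S_u^\circ-\E S_u^\circ)_{0\le u\le\Delta}$ converges in distribution to a centered Gaussian family $Z=(Z_u)$ of symmetric matrices. For real symmetric $H_0,\dots,H_\Delta$,
\begin{equation}\label{eq:var}
\var\Big(\sum_u\tr(H_uZ_u)\Big)=\frac1\pi\int_\R\Big\|\sum_u\Phi_u^*H_u\Phi_u\Big\|_F^2\,d\xi ,
\end{equation}
and this is positive unless all the $H_u$ vanish. If the sample is cut into a fixed number of consecutive parts of equal length, the limits obtained on the parts are independent.
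\end{thm}

Both results are proved in \ref{app:cov}.

\begin{rem}
Theorem~\ref{thm:cov} adapts the central limit theorem of \cite{Gannaz} to free phases and non-dyadic scales, and its proof follows the same scheme. The fourth cumulants of the innovations do not enter \eqref{eq:var}.
\end{rem}

\section{Asymptotic normality of the estimators}\label{sec:est}

By \eqref{eq:S}, the matrix $T=P\rho^DP^{-1}$ satisfies $T\hat S_uT^T\approx\hat S_{u+1}$. We fit this recursion in three steps. For a symmetric matrix $A$, write $|A|_u=\|\hat S_{u+1}^{-1/2}A\hat S_{u+1}^{-1/2}\|_F$.

\paragraph{Step 1: unconstrained fit}
Let $\hat T$ be any measurable minimizer, over all real $p\times p$ matrices, of the coercive function
\[
Q(T)=\sum_{u=0}^{\Delta-1}\big|T\hat S_uT^T-\hat S_{u+1}\big|_u^2 .
\]
Let $\hat d_1\ge\dots\ge\hat d_p$ be the numbers $\log|\tau|/\log\rho$, where $\tau$ runs over the complex eigenvalues of $\hat T$.

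\paragraph{Step 2: grouping}
Given a threshold $t_n$, cut this list wherever $\hat d_a-\hat d_{a+1}>t_n$. This gives $\hat r$ groups of sizes $\hat p_1,\dots,\hat p_{\hat r}$. For a real matrix $T$, sort the eigenvalues by decreasing modulus and form groups of these sizes. When different groups share no modulus, we define three objects:
\begin{itemize}
\item $\Pi_k(T)$, the (real) spectral projector of group $k$;
\item $\delta_k(T)$, the mean of $\log|\tau|/\log\rho$ over group $k$;
\item $F_k(T)$, the range of $\Pi_1(T)+\dots+\Pi_k(T)$.
\end{itemize}

\paragraph{Step 3: linear correction}
Let $\bar T=\sum_k\rho^{\delta_k(\hat T)}\Pi_k(\hat T)$. Let $\hat E$ minimize
\[
\sum_{u=0}^{\Delta-1}\big|\bar T\hat S_u\bar T^T+E\hat S_u\bar T^T+\bar T\hat S_uE^T-\hat S_{u+1}\big|_u^2
\]
over the real matrices $E$ such that $\Pi_k(\hat T)E\,\Pi_k(\hat T)$ is a multiple of $\Pi_k(\hat T)$ for every $k$. This is a Gauss--Newton step, in the spirit of Le Cam's one-step estimators. With $\tilde T=\bar T+\hat E$, our estimators are
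\[
\hat\delta_k=\delta_k(\tilde T),\qquad \hat F_k=F_k(\tilde T).
\]
They take arbitrary values if one of the steps is undefined.

\begin{thm}\label{thm:rate}
Assume (W1)--(W3), and let $e_n=(s/n)^{1/2}+s^{-\beta}$. Suppose that $t_n\to0$ and $e_n/t_n\to0$. Then, uniformly over $\mathcal P$,
\[
\P\big(\hat r=r\text{ and }\hat p_k=p_k\text{ for all }k\big)\to1,
\]
\[
\hat\delta_k-\delta_k=O_\P(e_n),\qquad \dist(\hat F_k,F_k)=O_\P(s^{-\nu_k}e_n).
\]
\end{thm}

\begin{rem}
With $s=n^{1/(2\beta+1)}$ and $t_n=1/\log n$, every level is estimated at rate $n^{-\beta/(2\beta+1)}$. This rate is optimal for a single stationary Gaussian series \cite{GRS}. Neither the unknown mixing nor the size of the gaps affects it.
\end{rem}

To describe the limit law, let $\mathcal T$ be the space of real matrices whose diagonal blocks are multiples of the identity. For a family $Z=(Z_u)$ of symmetric matrices, let $\mathcal LZ$ be the minimizer over $E\in\mathcal T$ of
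\begin{equation}\label{eq:L}
\sum_{u=0}^{\Delta-1}\big\|S_{u+1}^{-1/2}\big(ES_uT_0+T_0S_uE^T+T_0Z_uT_0-Z_{u+1}\big)S_{u+1}^{-1/2}\big\|_F^2 .
\end{equation}
Lemma~\ref{lem:step3} below shows that the minimizer is unique, so $\mathcal L$ is linear. Define the linear forms
\[
\ell_k(Z)=\frac{\tr(\Pi_k\,\mathcal LZ)}{p_k\,\rho^{\delta_k}\log\rho},\qquad
\ell_{ba}(Z)=\frac{(\mathcal LZ)_{ba}}{\rho^{d_a}-\rho^{d_b}}\quad\text{for }d_a>d_b .
\]
With probability tending to one, $P^{-1}\hat F_k$ is a graph $\{(y,\Gamma^{(k)}y):y\in\R^{q_k}\}$. The entries $\Gamma^{(k)}_{ba}$, $a\le q_k<b$, are the coordinates of the estimation error.

\begin{thm}\label{thm:clt}
Fix a model in $\mathcal P$. Suppose that the conditions of Theorem~\ref{thm:rate} hold and that $n/s^{1+2\beta}\to0$. Then, jointly in $k$ and $a\le q_k<b$,
\[
\sqrt{n/s}\,(\hat\delta_k-\delta_k)\xrightarrow{d}\ell_k(Z),\qquad
\sqrt{n/s}\;s^{d_a-d_b}\,\Gamma^{(k)}_{ba}\xrightarrow{d}\ell_{ba}(Z),
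\]
with $Z$ as in Theorem~\ref{thm:cov}. The Gaussian vector formed by all the $\ell_k(Z)$ and all the $\ell_{ba}(Z)$, $d_a>d_b$, has a nonsingular covariance matrix.
\end{thm}

\begin{rem}
The bandwidth $n/s$ is subject only to the usual univariate condition. The theorem covers weak, strong and boundary gaps, in any combination. The rates $\sqrt{n/s}\,s^{d_a-d_b}$ extend the one found in \cite{Rob08} for two stationary series.
\end{rem}

Tests can be built without estimating the limit covariance, by the grouping device of Ibragimov and M\"uller \cite{IM}. Cut the sample into $N\ge2$ consecutive parts of equal length. Compute the estimators on each part with the same $s$.

\begin{cor}\label{cor:test}
Suppose that the conditions of Theorem~\ref{thm:clt} hold.
\begin{enumerate}[label=(\roman*)]
\item The Student statistic of the $N$ values of $\hat\delta_k-\delta_k$ converges in distribution to $t_{N-1}$.
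\item Write each of the $N$ estimates of $F_k$ as the graph of a linear map from $F_k$ to $F_k^\perp$, viewed as a vector of dimension $\kappa=q_k(p-q_k)$. Suppose that $N>\kappa$, and let $\mathsf T^2$ be Hotelling's statistic of these vectors for the mean zero. Then $\frac{N-\kappa}{\kappa(N-1)}\mathsf T^2$ converges in distribution to Fisher's law with $(\kappa,N-\kappa)$ degrees of freedom.
\end{enumerate}
\end{cor}

Statement (ii) tests a hypothesized cointegrating space, without knowing whether cointegration is weak or strong. \ref{app:est} contains the proofs for this section.

\section{Minimax rates for the cointegrating spaces}\label{sec:minimax}

Define
\[
r_n(\nu)=\begin{cases}n^{-(\beta+\nu)/(2\beta+1)}&\text{if }0<\nu<1/2,\\ (n\log n)^{-1/2}&\text{if }\nu=1/2,\\ n^{-\nu}&\text{if }\nu>1/2.\end{cases}
\]
The relevant scales differ in the three cases, and the data can select them. Run Steps 1--3 with $s=n^{1/(2\beta+1)}$ and $t_n=1/\log n$. Put $\hat\nu_k=\hat\delta_k-\hat\delta_{k+1}$ and $\hat q_k=\hat p_1+\dots+\hat p_k$. We define $\hat F_k^\star$ as follows.
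\begin{enumerate}[label=(\alph*)]
\item If $\hat\nu_k<1/2-t_n$, take $\hat F_k^\star=\hat F_k$.
\item If $\hat\nu_k>1/2+t_n$, let $x=\lfloor n/p\rfloor$. Take the span of the $\hat q_k$ leading left singular vectors of the matrix $\mathbf W=(W(x,x),W(x,2x),\dots,W(x,px))$.
\item Otherwise, fix $1/(2\beta+1)<\theta_1<\theta_2<1$. Repeat Steps 1 and 3, with the same group sizes, at every base scale $2^j\in[n^{\theta_1},n^{\theta_2}]$. Average the orthogonal projectors on the resulting estimates of $F_k$. Take the span of the $\hat q_k$ leading eigenvectors of this average.
\end{enumerate}

\begin{thm}\label{thm:minimax}
Assume (W1)--(W2) and let $k<r$. Then
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\ \sup_{\mathcal P}\P\big(\dist(\hat F_k^\star,F_k)>K\,r_n(\nu_k)\big)=0 .
\]
Conversely, there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\tilde F}\ \sup_{\mathcal P}\P\big(\dist(\tilde F,F_k)\ge c\,r_n(\nu_k)\big)\ge\tfrac14,
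\]
where the infimum is over all estimators, including those that know $D$ and $B_0$.
\end{thm}

See \ref{app:minimax} for the proof.

\begin{rem}
Case (b) is a wavelet form of the estimator of Chen and Hurvich \cite{CH}. The theorem shows that their rate $n^{-\nu}$ is optimal when $\nu>1/2$, and only then. For $\nu<1/2$ we have $(\beta+\nu)/(2\beta+1)>\nu$, so the gain is a power of $n$.
\end{rem}

\section{Illustration on an example}\label{sec:ex}

Consider a mixture of four correlated ARFIMA components with memory parameters $(1,1,0.8,0.3)$, so that $\beta=1$. The top level is repeated, the first gap is weak and the second is on the boundary. The multiplicities $(2,1,1)$ are recovered with probability tending to one, and the three levels are estimated at rate $n^{-1/3}$. The two cointegrating spaces are estimated at the optimal rates $n^{-0.4}$ and $(n\log n)^{-1/2}$. The rates in \cite{CH} for these spaces are $n^{-0.2}$ and $n^{-1/2}$.

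Dimension two already shows why equivariance matters. Let $P_1,P_2$ be the columns of $P$, and $\nu=d_1-d_2>0$. The smallest eigenvalue of $Px^DGx^DP^T$ is $O(x^{2d_2})$. Computing the trace, the largest one is
\[
x^{2d_1}\big(G_{11}|P_1|^2+2G_{12}\langle P_1,P_2\rangle x^{-\nu}+O(x^{-2\nu})\big).
\]
A regression of its logarithm on the log-scale has in general a bias of order $s^{-\nu}$. For $\nu=0.2$, balancing this bias with $(s/n)^{1/2}$ gives only $n^{-1/7}$. Our criterion fits the term $x^{-\nu}$ exactly, because it is part of the scaling relation.

\section*{Conclusion}

The scaling relation between finitely many wavelet covariances determines the structure of a fractionally cointegrated system in a stable way. This yields Gaussian limits and feasible tests with no condition on the gaps. It also yields estimators of the cointegrating spaces that attain the minimax rates.

The results have limits. The dimension is fixed, and the constants depend on $D$ and $B_0$, so nothing is claimed for gaps that shrink with $n$. The optimal base scale depends on $\beta$. The criterion $Q$ is not convex, and we have not studied its numerical minimization or the finite-sample behavior of the estimators.

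\appendix

\section{Expression of wavelet coefficients}\label{app:coef}

We say that a process $\sum_vc_{t-v}\epsilon_v$ has \emph{rescaled transfer function} $\Psi$ if $\sum_vc_ve^{-iv\lambda}=s^{1/2}\Psi(s\lambda)$ for $|\lambda|\le\pi$, and $\Psi=0$ outside $[-\pi s,\pi s]$. Its covariance matrix is then $(2\pi)^{-1}\int_\R\Psi\Psi^*$.

Let $V_{u,t}=(Ps^D)^{-1}W(s\rho^u,t)$. By Poisson's formula,
\[
\sum_v\chi(v/x)e^{-iv\lambda}=x\sum_{q\in\Z}\hat\chi(x(\lambda+2\pi q)).
\]
Hence the rescaled transfer function of $V_{u,\cdot}$ is, for $0<\xi\le\pi s$,
\[
\Phi_{u,s}(\xi)=\rho^{u(M+1/2)}\sum_{q\in\Z}\hat\chi\big(\rho^u(\xi+2\pi sq)\big)\,\big(s(1-e^{-i\xi/s})\big)^M\,\xi^{-D}B(\xi/s),
\]
and it extends to $\xi<0$ by conjugation.

\begin{lem}\label{lem:Phi}
Uniformly over $\mathcal P$, $s\ge1$ and $\xi\neq0$,
\[
\|\Phi_{u,s}(\xi)\|\le\frac C{(1+|\xi|)^2},\qquad
\|\Phi_{u,s}\Phi_{u,s}^*(\xi)-\Phi_u\Phi_u^*(\xi)\|\le\frac{Cs^{-\beta}}{(1+|\xi|)^2}.
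\]
Moreover, as $s\to\infty$, $\Phi_{u,s}\to\Phi_u$ in $L^2(\R)$ and in $L^4(\R)$, uniformly over $\mathcal P$.
\end{lem}

\begin{proof}
The function $\hat\chi$ decays faster than any power. Let $0<\xi\le\pi s$. For every $K$, the terms $q\ne0$ sum to $O(s^{-2}(1+\xi)^{-K})$. Since $d_1\le M$, we have $\|\xi^M\xi^{-D}\|\le(1+\xi)^{M-d_p}$. Also $|s(1-e^{-i\xi/s})|\le\xi$, and $B$ is bounded. The first inequality follows.

For the second, use in addition
\[
|s(1-e^{-i\xi/s})|^{2M}=\xi^{2M}\big(1+O(\xi^2/s^2)\big),\qquad \|B(\xi/s)-B_0\|\le L(\xi/s)^\beta ,
\]
together with $\beta\le2$. For $\xi>\pi s$, it follows from the decay of $\Phi_u$. Finally, $\Phi_{u,s}(\xi)\to\Phi_u(\xi)$ for each $\xi\neq0$, uniformly over $\mathcal P$, and dominated convergence applies.
\end{proof}

\section{Proofs of Proposition~\ref{prop:mom} and Theorem~\ref{thm:cov}}\label{app:cov}

\subsection{Proof of Proposition~\ref{prop:mom}}

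We have $\E S_u^\circ=(2\pi)^{-1}\int\Phi_{u,s}\Phi_{u,s}^*$, so Lemma~\ref{lem:Phi} gives the bias bound. By the same lemma, the transfer functions at base scale $s$ are $O(s^{1/2})$ in the supremum norm, and those at base scale $s$ or $s'$ are $O(1)$ in $L^2(-\pi,\pi)$. The product of one at scale $s$ and one at scale $s'$ is thus $O(s^{1/2})$ in $L^2$. The sum of covariances in Lemma~\ref{lem:cum} is therefore $O(s)$. Both averages have at least $n/2$ terms, which gives the bound $Cs/n$. \qed

\subsection{Proof of Theorem~\ref{thm:cov}}

Stack the $V_{u,t}$ into a vector $V_t$ and the $\Phi_u$ into a matrix $\Phi$. Let $H=\diag(H_0,\dots,H_\Delta)$. By the Cram\'er--Wold device, it is enough to study
\[
U_n(V)=\sqrt{n/s}\,|I|^{-1}\sum_{t\in I}\big(V_t^THV_t-\E V_t^THV_t\big).
\]

\paragraph{Step 1: approximation by an $m$-dependent process}
Write $N(\Psi)=\|\Psi\|_{L^2}+\|\Psi\|_{L^4}$. Let $V^1,V^2$ be scalar processes with rescaled transfer functions $\Psi_1,\Psi_2$. Lemma~\ref{lem:cum} and H\"older's inequality give
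\begin{equation}\label{eq:bil}
\var\Big(|I|^{-1}\sum_{t\in I}V^1_tV^2_t\Big)\le C\,\frac sn\,N(\Psi_1)^2N(\Psi_2)^2 .
\end{equation}
Let $0<\eta<1$. Since $\Phi(-\xi)=\overline{\Phi(\xi)}$, there is a real, smooth, compactly supported matrix function $w$ with $N(\hat w-\Phi)\le\eta$. Put
\[
V^w_t=s^{-1/2}\sum_vw\big((t-v)/s\big)\epsilon_v .
\]
By Poisson's formula, its rescaled transfer function tends to $\hat w$ for the norm $N$. We have $V_t^THV_t-V_t^{wT}HV_t^w=(V_t-V_t^w)^TH(V_t+V_t^w)$. Hence \eqref{eq:bil} and Lemma~\ref{lem:Phi} yield
\begin{equation}\label{eq:trunc}
\limsup_n\E|U_n(V)-U_n(V^w)|^2\le C\eta^2 .
\end{equation}

\paragraph{Step 2: limit of $U_n(V^w)$}
Let $y_t=V_t^{wT}HV^w_t-\E V_t^{wT}HV^w_t$. Its variance is bounded, and its covariances vanish beyond a lag $O(s)$. So $\var(\sum_Iy_t)=|I|\sum_h\cov(y_0,y_h)+O(s^2)$. In the expansion \eqref{eq:cum} below, the cumulant terms sum to $O(1)$. Parseval's identity for the other terms gives
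\[
\var U_n(V^w)\to\sigma^2(\hat w):=\frac1\pi\int_\R\|\hat w^*H\hat w\|_F^2 .
\]

Now average the $y_t$ over consecutive blocks of length $\lfloor s\rfloor$. These averages $\zeta_i$ form a stationary $m$-dependent sequence, with $m$ depending only on $w$. Up to an incomplete block, which is negligible in $L^2$, $U_n(V^w)$ is a sum of $(1+o(1))n/s$ of them, multiplied by $(1+o(1))\sqrt{s/n}$.

The variables $|V_t^w|^4$ are uniformly integrable. To see this, split $\epsilon_v$ into a bounded centered part and a centered part with small fourth moment, and apply Rosenthal's inequality to each. By convexity, the $\zeta_i^2$ are uniformly integrable too, so Lindeberg's condition holds. A centered $m$-dependent array with convergent total variance, bounded sum of variances and Lindeberg's condition is asymptotically normal \cite{Orey}. Thus $U_n(V^w)\xrightarrow{d}\mathcal N(0,\sigma^2(\hat w))$.

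\paragraph{Step 3: end of the proof}
As $\eta\to0$, $\sigma^2(\hat w)\to\sigma^2(\Phi)$, which is \eqref{eq:var}. With \eqref{eq:trunc}, the convergence of $U_n(V)$ follows from \cite[Theorem 3.2]{Bil}. For several parts of the sample, the statistics built on $V^w$ are independent once $O(s)$ boundary terms are removed. This gives the independence of the limits.

Suppose finally that \eqref{eq:var} vanishes. As $B_0$ is invertible, we get
\[
\sum_u\rho^{u(2M+1)}|\hat\chi(\rho^u\xi)|^2H_u=0\quad\text{for all }\xi .
\]
Now $|\hat\chi(\rho^u\cdot)|^2$ is the Fourier transform of a function that is positive on $(-\rho^u,\rho^u)$ and zero elsewhere. These functions are linearly independent, so every $H_u$ is zero. \qed

\section{Stability of the scaling relation}\label{app:stab}

This appendix is deterministic. Steps 1--3 are applied to symmetric matrices $\hat S_0,\dots,\hat S_\Delta$ such that
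\[
\eta=\max_u\|\hat S_u-S_u\|
\]
is small enough, with the true group sizes $p_k$. All constants depend only on $D$, $G$, $\rho$ and $\Delta$.

The first lemma is the rigidity property. Commutants of this kind appear in the study of the symmetries of operator fractional Brownian motion by Didier and Pipiras \cite{DP}.

\begin{lem}\label{lem:rigid}
A real matrix $R$ that commutes with $S_uG^{-1}$ for $u=0,\dots,\Delta-1$ is block diagonal. Consequently, for every real $R$, the off-diagonal blocks of $R$ have norm at most $C\max_{u<\Delta}\|RS_uG^{-1}-S_uG^{-1}R\|$.
\end{lem}

\begin{proof}
Let $S(x)=x^DGx^D=\sum_\sigma x^\sigma G_\sigma$, where $\sigma$ runs over the distinct sums $d_a+d_b$. There are at most $\Delta$ of them, and $S_u=S(\rho^u)$. By inverting a Vandermonde matrix, each $G_\sigma$ is a linear combination of $S_0,\dots,S_{\Delta-1}$. Hence $R$ commutes with $S(x)G^{-1}$ for every $x>0$.

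Put $R'=G^{-1/2}RG^{1/2}$ and $A_x=G^{-1/2}x^DG^{1/2}$. Then $R'$ commutes with $A_xA_x^T=G^{-1/2}S(x)G^{-1/2}$, and therefore with its positive square root. The polar decomposition $A_x=(A_xA_x^T)^{1/2}O_x$, with $O_x$ orthogonal, gives
\[
G^{-1/2}\,x^{-D}Rx^D\,G^{1/2}=A_x^{-1}R'A_x=O_x^TR'O_x .
\]
So the entries $R_{ab}\,x^{d_b-d_a}$ are bounded over $x\in(0,\infty)$. This forces $R_{ab}=0$ when $d_a\ne d_b$.

The second claim compares two linear maps on a finite-dimensional space, where the kernel of one contains the kernel of the other.
\end{proof}

\begin{lem}\label{lem:step1}
Every minimizer $\hat T$ of $Q$ satisfies $|\hat d_a-d_a|\le C\eta$ for all $a$, and $\|\Pi_k(\hat T)-\Pi_k\|\le C\eta$ for all $k$.
\end{lem}

\begin{proof}
By \eqref{eq:S}, $Q(\hat T)\le Q(T_0)=O(\eta^2)$. The term $u=0$ shows that $\hat T$ is bounded. Thus $R=T_0^{-1}\hat T$ satisfies
\[
RS_uR^T=S_u+O(\eta),\qquad u=0,\dots,\Delta-1 .
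\]
For $u=0$, this shows that $R^{-1}$ is bounded and that $R^T=G^{-1}R^{-1}G+O(\eta)$. Substituting in the other relations gives $RS_uG^{-1}=S_uG^{-1}R+O(\eta)$. By Lemma~\ref{lem:rigid}, $R$ is block diagonal up to $O(\eta)$.

Let $R_k$ and $G_k$ be the diagonal blocks of $R$ and $G$. The relation for $u=0$ now gives $R_kG_kR_k^T=G_k+O(\eta)$. Hence $G_k^{-1/2}R_kG_k^{1/2}$ is within $O(\eta)$ of an orthogonal matrix $O_k$. With $\Lambda=\diag(G_1^{1/2},\dots,G_r^{1/2})$, we obtain
\[
\Lambda^{-1}\hat T\Lambda=A+O(\eta),\qquad A=\diag(\rho^{\delta_1}O_1,\dots,\rho^{\delta_r}O_r).
\]
The matrix $A$ is normal, so $\|(z-A)^{-1}\|\le1/\min_k\big||z|-\rho^{\delta_k}\big|$. The eigenvalues of $\hat T$ therefore lie in annuli of width $O(\eta)$ around the circles $|z|=\rho^{\delta_k}$.

Integrate the resolvents along fixed circles that separate these annuli. The spectral projector of $\Lambda^{-1}\hat T\Lambda$ for annulus $k$ is then $\Pi_k+O(\eta)$. Its rank is $p_k$, so this annulus contains exactly $p_k$ eigenvalues. Since $\Lambda$ commutes with $\Pi_k$, both claims follow.
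\end{proof}

The matrices $O_k$ need not be close to the identity. This is why $\hat T$ itself may be inconsistent, and why Step 3 starts from $\bar T$.

\begin{lem}\label{lem:step3}
The map $\mathcal L$ is well defined, and its range is $\mathcal T$. With $Z=(\hat S_u-S_u)_u$, we have $\tilde T=T_0+\mathcal LZ+O(\eta^2)$. Moreover $F_k(\tilde T)$ is the graph of a matrix $\Gamma$, and
\[
\delta_k(\tilde T)-\delta_k=\ell_k(Z)+O(\eta^2),\qquad \Gamma_{ba}=\ell_{ba}(Z)+O(\eta^2),\quad a\le q_k<b .
\]
\end{lem}

\begin{proof}
Consider the residual
\[
g(T,\Sigma)=\big(\Sigma_{u+1}^{-1/2}(T\Sigma_uT^T-\Sigma_{u+1})\Sigma_{u+1}^{-1/2}\big)_{u<\Delta}.
\]
It is smooth near $(T_0,S)$ and vanishes there. Let $J$ be its derivative in $T$ at this point, restricted to $\mathcal T$, and let $J'$ be its derivative in $\Sigma$. The criterion \eqref{eq:L} equals $\|JE+J'Z\|_F^2$.

\emph{The map $J$ is injective.} Let $JE=0$ and $R=T_0^{-1}E\in\mathcal T$. Then $RS_u+S_uR^T=0$ for $u<\Delta$. The case $u=0$ gives $R^T=-G^{-1}RG$, so $R$ commutes with every $S_uG^{-1}$, $u<\Delta$. By Lemma~\ref{lem:rigid}, $R=\sum_kc_k\Pi_k$. The diagonal blocks of $RG+GR^T=0$ give $c_k=0$. Hence $\mathcal L=-J^+J'$, where $J^+$ is the least squares left inverse of $J$.

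\emph{The map $\mathcal L$ is onto.} Let $E\in\mathcal T$, $T(t)=T_0+tE$ and $\Sigma_u(t)=T(t)^uG\,(T(t)^u)^T$. Then $g(T(t),\Sigma(t))=0$. Differentiating at $t=0$ gives $\mathcal L\dot\Sigma(0)=E$.

\emph{Expansion of $\tilde T$.} By Lemma~\ref{lem:step1}, $K=\sum_k\Pi_k(\hat T)\Pi_k=I+O(\eta)$, and $\Pi_k(\hat T)=K\Pi_kK^{-1}$. With $\hat D=\sum_k\delta_k(\hat T)\Pi_k$, we get
\[
\bar T=K\rho^{\hat D}K^{-1}=\rho^{\hat D}+(K-I)T_0-T_0(K-I)+O(\eta^2).
\]
The commutator has zero diagonal blocks. So $\bar T=T_0+E_1+O(\eta^2)$, with $E_1\in\mathcal T$ and $E_1=O(\eta)$.

The matrices allowed in Step 3 are the $KEK^{-1}$, $E\in\mathcal T$. In the variable $E$, Step 3 is a linear least squares problem. Its design is $J+O(\eta)$, and its offset is $g(\bar T,\hat S)=JE_1+J'Z+O(\eta^2)$. Its solution is therefore $-E_1+\mathcal LZ+O(\eta^2)$. This proves the expansion of $\tilde T$.

\emph{Spectral quantities.} The functions $\delta_k(T)$ and $\Pi_k(T)$ are smooth near $T_0$, by the resolvent formula. The derivative of $\tr(\Pi_k(T)\log T)$ at $T_0$ in a direction $E$ is $\rho^{-\delta_k}\tr(\Pi_kE)$. This gives the expansion of $\delta_k(\tilde T)$.

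Split $\tilde T$ into a $2\times2$ block matrix after its first $q_k$ coordinates. The invariance of the graph reads $\tilde T_{21}+\tilde T_{22}\Gamma=\Gamma(\tilde T_{11}+\tilde T_{12}\Gamma)$, and $\Gamma=O(\eta)$. Entry by entry, this gives $(\rho^{d_a}-\rho^{d_b})\Gamma_{ba}=(\mathcal LZ)_{ba}+O(\eta^2)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:rate} and~\ref{thm:clt} and of Corollary~\ref{cor:test}}\label{app:est}

\subsection{Equivariance}

We have $|A|_u^2=\tr\big((\hat S_{u+1}^{-1}A)^2\big)$. So, for an invertible $K$, the criteria of Steps 1 and 3 do not change when $\hat S_u$ is replaced by $K^{-1}\hat S_uK^{-T}$ and all other matrices are conjugated by $K^{-1}$. Take $K=Ps^D$. The estimated levels and group sizes are then those computed from $S^\circ$. The space $\hat F_k$ is the image by $Ps^D$ of the space computed from $S^\circ$.

Let $\eta=\max_u\|S_u^\circ-S_u\|$. When $\eta$ is small and the grouping is correct, Lemma~\ref{lem:step3} therefore gives
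\begin{equation}\label{eq:exp}
\begin{aligned}
\hat\delta_k-\delta_k&=\ell_k(S^\circ-S)+O(\eta^2),\\
\Gamma^{(k)}_{ba}&=s^{d_b-d_a}\big(\ell_{ba}(S^\circ-S)+O(\eta^2)\big).
\end{aligned}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rate}}

By Proposition~\ref{prop:mom}, $\E\eta^2\le Ce_n^2$. By Lemma~\ref{lem:step1}, the grouping is correct when $\eta$ is small and $2C\eta<t_n<\min_k\nu_k-2C\eta$. This has probability tending to one. The rates follow from \eqref{eq:exp}, because $d_a-d_b\ge\nu_k$ for $a\le q_k<b$, and $\dist(\hat F_k,F_k)\le L^2\|\Gamma^{(k)}\|$. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}

We have $\sqrt{n/s}\,s^{-\beta}\to0$. So Proposition~\ref{prop:mom} and Theorem~\ref{thm:cov} give $\sqrt{n/s}\,(S^\circ-S)\xrightarrow{d}Z$. The convergence follows from \eqref{eq:exp}. The forms $\ell_k$ and $\ell_{ba}$ are linearly independent, since $\mathcal L$ is onto $\mathcal T$. As $Z$ is nondegenerate, the limit covariance is nonsingular. \qed

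\subsection{Proof of Corollary~\ref{cor:test}}

By Theorem~\ref{thm:cov} and \eqref{eq:exp}, the normalized errors on the $N$ parts converge to independent copies of a nondegenerate centered Gaussian vector. This proves (i).

For (ii), express the columns of $P$ in an orthonormal basis adapted to $F_k\oplus F_k^\perp$. This gives a block upper triangular matrix, with invertible diagonal blocks $A_1,A_2$ and upper block $A_1A_3$. In this basis, $\hat F_k$ is the graph of
\[
\Gamma^\perp=A_2\Gamma^{(k)}(I+A_3\Gamma^{(k)})^{-1}A_1^{-1}.
\]
Write $D=\diag(D_1,D_2)$, with $D_1$ of size $q_k$, and put $\Gamma^\circ=s^{-D_2}\Gamma^{(k)}s^{D_1}$. Then
\[
s^{-D_2}A_2^{-1}\Gamma^\perp A_1s^{D_1}=\Gamma^\circ\big(I+s^{-D_1}A_3s^{D_2}\Gamma^\circ\big)^{-1}=\Gamma^\circ(I+o_\P(1)).
\]
The left-hand side is a deterministic invertible linear transform of $\Gamma^\perp$, and Hotelling's statistic is invariant under such transforms. Theorem~\ref{thm:clt} gives the Gaussian limit of $\Gamma^\circ$, and (ii) follows. \qed

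\section{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

Write $\nu=\nu_k$.

\subsection{Upper bound}

By Theorem~\ref{thm:rate}, with probability tending to one uniformly over $\mathcal P$, the group sizes are correct and $|\hat\nu_k-\nu|<t_n$. So case (a), (b) or (c) is selected according as $\nu<1/2$, $\nu>1/2$ or $\nu=1/2$. In case (a), Theorem~\ref{thm:rate} gives the result.

\paragraph{Case (b)}
Write $\mathbf W=Px^D\mathbf V$. The columns of $\mathbf V$ are the vectors $V_{0,jx}$, $j=1,\dots,p$, for the base scale $s=x$. Take any sequence of models in $\mathcal P$. By Lemma~\ref{lem:Phi}, these vectors can be approximated in $L^2$ by the vectors $V^w$ of \ref{app:cov}. The weights of $V^w$ are $O(x^{-1/2})$, so Lyapunov's theorem applies to them.

It follows that $\mathbf V$ converges in distribution to a centered Gaussian matrix $(v_1,\dots,v_p)$ with
\[
\var\Big(\sum_jz_j^Tv_j\Big)=\frac1{2\pi}\int_\R\Big|\sum_je^{ij\xi}z_j^T\Phi_0(\xi)\Big|^2d\xi .
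\]
The matrix $\Phi_0(\xi)$ is invertible almost everywhere, since $\hat\chi$ is analytic. The limit therefore has a density, and it is almost surely invertible. Hence $\mathbf V$ and $\mathbf V^{-1}$ are $O_\P(1)$, uniformly over $\mathcal P$.

Let $\mathbf W_1=Px^D(\Pi_1+\dots+\Pi_k)\mathbf V$. Its range is $F_k$, and its smallest nonzero singular value is at least $x^{\delta_k}/(L\|\mathbf V^{-1}\|)$. Also $\|\mathbf W-\mathbf W_1\|\le L\|\mathbf V\|x^{\delta_{k+1}}$. Lemma~\ref{lem:sv} gives the rate $n^{-\nu}$.

\paragraph{Case (c)}
Let $\mathcal J$ be the set of indices $j$ that are used, so that $|\mathcal J|\asymp\log n$. Let $\eta_j$ and $\Gamma_j$ be the values of $\eta$ and $\Gamma^{(k)}$ at base scale $2^j$. Since $\theta_1>1/(2\beta+1)$, Proposition~\ref{prop:mom} gives $\E\eta_j^2\le C2^j/n$. Thus $\sum_j\E\eta_j^2\to0$, and \eqref{eq:exp} holds for all $j\in\mathcal J$ simultaneously, with probability tending to one.

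Let $a\le q_k<b$, so that $d_a-d_b\ge1/2$. By Proposition~\ref{prop:mom},
\[
\var\Big(\frac1{|\mathcal J|}\sum_j2^{j(d_b-d_a)}\ell_{ba}\big(S^\circ(2^j)\big)\Big)\le\frac C{n|\mathcal J|^2}\sum_{j,j'}2^{-|j-j'|/2}\le\frac C{n\log n}.
\]
The bias terms are $O(n^{-\theta_1(\beta+1/2)})$. The remainders in \eqref{eq:exp} and the quantities $\|\Gamma_j\|^2$ are at most $C2^{-j/2}\eta_j^2$, whose expectation is $O(n^{\theta_2/2-1})$. Both orders are smaller than $n^{-1/2}$ by a power of $n$. Hence the average of the $\Gamma_j$ and the average of the $\|\Gamma_j\|^2$ are $O_\P((n\log n)^{-1/2})$.

The orthogonal projector on the image by $P$ of the graph of $\Gamma$ is a smooth function of $\Gamma$ near zero. Its derivatives are bounded uniformly over $\mathcal P$. By Taylor's formula, the averaged projector is within $O_\P((n\log n)^{-1/2})$ of the projector on $F_k$. Lemma~\ref{lem:sv} concludes.

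\subsection{Lower bound}

\paragraph{Step 1: two models}
We take Gaussian innovations and $X_{1-M}=\dots=X_0=0$, so the data amount to $Y_1,\dots,Y_n$. Let $a=q_k$ and $b=q_k+1$. Let $E$ be the matrix whose only nonzero entry is $E_{ba}=1$. Put $\theta=c_0\,r_n(\nu)$, for a small constant $c_0$. Put $\omega=n^{-1/(2\beta+1)}$ if $\nu<1/2$, and $\omega=\pi$ otherwise.

Model 0 has $P=I$ and $B\equiv B_0$. Model 1 has
\[
P=I+\theta E,\qquad B(\lambda)=\big(I-\theta\lambda^{-\nu}\mathbf 1_{\{\lambda>\omega\}}E\big)B_0 .
\]
If $\nu<1/2$, then $\theta=c_0\omega^{\beta+\nu}$, and so $\|B(\lambda)-B_0\|\le c_0\|B_0\|\lambda^\beta$. Otherwise $B\equiv B_0$. Both models thus belong to $\mathcal P$ when $c_0$ is small. Their spaces $F_k$ are at distance $\theta/\sqrt{1+\theta^2}$.

We have $E\lambda^{-D}=\lambda^{-d_a}E$, $\lambda^{-D}E=\lambda^{-d_b}E$ and $E^2=0$. In Model 1, this gives
\[
P\lambda^{-D}B(\lambda)=\big(I+\theta\mathbf 1_{\{\lambda\le\omega\}}E\big)\lambda^{-D}B_0 .
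\]
So Model 1 is obtained from Model 0 by adding $\theta y$ to component $b$ of $Y$. Here $y$ is component $a$, passed through the ideal low-pass filter with cut-off $\omega$. The spectral density of $y$ satisfies $f_y(\mu)\le C|\mu|^{2(M-d_a)}\mathbf 1_{\{|\mu|\le\omega\}}$.

\paragraph{Step 2: divergence between the models}
Reveal the whole trajectories of all components other than $b$. They have the same law in both models, and they determine $y$. Given them, component $b$ is Gaussian, with means that differ by $\theta y$ between the two models.

Its conditional covariance is the same in both models. It is stationary, and its spectral density $f$ is the inverse of entry $(b,b)$ of the inverse spectral matrix of Model 0. Hence $f(\lambda)\asymp|\lambda|^{2(M-d_b)}$. Let $\Sigma$ be the associated $n\times n$ covariance matrix, and $\mathbf e_\mu=(e^{it\mu})_{1\le t\le n}$. The Kullback--Leibler divergence between the laws of the data is at most
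\[
\frac{\theta^2}2\,\E\big[y_{1:n}^T\Sigma^{-1}y_{1:n}\big]=\frac{\theta^2}2\int_{-\pi}^\pi\mathbf e_\mu^*\Sigma^{-1}\mathbf e_\mu\,f_y(\mu)\,d\mu .
\]
The quantity $\mathbf e_\mu^*\Sigma^{-1}\mathbf e_\mu$ is the supremum of $|h(e^{i\mu})|^2/\int|h(e^{i\lambda})|^2f(\lambda)d\lambda$ over nonzero polynomials $h$ of degree less than $n$. By Lemma~\ref{lem:chr}, it is at most $Cn(|\mu|+1/n)^{-2(M-d_b)}$. As $d_a\le M$, the divergence is at most
\[
C\theta^2n\int_0^\omega(\mu+1/n)^{-2\nu}d\mu\le C\theta^2\times\begin{cases}n\omega^{1-2\nu}&\text{if }\nu<1/2,\\ n\log n&\text{if }\nu=1/2,\\ n^{2\nu}&\text{if }\nu>1/2.\end{cases}
\]
In each case the right-hand side equals $Cc_0^2$.

\paragraph{Step 3: end of the proof}
Choose $c_0$ so that the divergence is at most $1/8$. By Pinsker's inequality, the total variation distance is at most $1/4$. For large $n$, no subspace is at distance less than $\theta/3$ from both targets. Every estimator therefore makes an error of at least $\theta/3$, with probability at least $3/8$, in one of the two models. \qed

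\section{Technical lemmas}

The three lemmas below are classical. Their short proofs are included for completeness.

\begin{lem}\label{lem:cum}
Let $V^j_t=\sum_vc^j_{t-v}\epsilon_v$, $j=1,\dots,4$, be scalar processes, with innovations as in (M1). Let $\phi_j$ be the Euclidean norm of the transfer function of $V^j$. With norms in $L^2(-\pi,\pi)$,
\[
\sum_h|\cov(V^1_0V^2_0,V^3_hV^4_h)|\le C\Big(\|\phi_1\phi_3\|\,\|\phi_2\phi_4\|+\|\phi_1\phi_4\|\,\|\phi_2\phi_3\|+\prod_j\|\phi_j\|\Big).
\]
\end{lem}

\begin{proof}
With $\gamma_{jl}(h)=\E V^j_0V^l_h$, we have
\begin{equation}\label{eq:cum}
\cov(V^1_0V^2_0,V^3_hV^4_h)=\gamma_{13}(h)\gamma_{24}(h)+\gamma_{14}(h)\gamma_{23}(h)+\kappa(h).
\end{equation}
The fourth cumulant satisfies $|\kappa(h)|\le C\sum_v|c^1_v||c^2_v||c^3_{v+h}||c^4_{v+h}|$. Sum over $h$, and apply the Cauchy--Schwarz inequality and Parseval's identity to each term.
\end{proof}

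\begin{lem}\label{lem:sv}
Let $A_1$ have rank $q$ and smallest nonzero singular value $\sigma\ge2\|A-A_1\|$. Then the span of the $q$ leading left singular vectors of $A$ is at distance at most $2\|A-A_1\|/\sigma$ from the range of $A_1$.
\end{lem}

\begin{proof}
The $q$th singular value of $A$ is at least $\sigma/2$. A unit vector of the span is thus of the form $Az$ with $|z|\le2/\sigma$. It lies within $\|A-A_1\|\,|z|$ of $A_1z$. The two spaces have the same dimension, so this bounds their distance.
\end{proof}

The last lemma is a bound on Christoffel functions; see \cite{Nevai} for much more general results.

\begin{lem}\label{lem:chr}
Let $\gamma\ge0$, $n\ge2$ and $|\mu|\le\pi$. Every polynomial $h$ of degree less than $n$ satisfies
\[
|h(e^{i\mu})|^2\le C_\gamma\,n\,(|\mu|+1/n)^{-2\gamma}\int_{-\pi}^\pi|h(e^{i\lambda})|^2|\lambda|^{2\gamma}d\lambda .
\]
\end{lem}

\begin{proof}
Replacing a factor $z-\zeta$ by $1-\bar\zeta z$ does not change $|h|$ on the unit circle. We may therefore assume that every zero satisfies $|\zeta|\ge1$. Let $z=e^{i\mu}$ and $\tau=1-1/n$. We have
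\[
|\tau z-\zeta|^2-\tau|z-\zeta|^2=(1-\tau)(|\zeta|^2-\tau)\ge0 ,
\]
so $|h(z)|^2\le\tau^{-n}|h(\tau z)|^2\le4|h(\tau z)|^2$. Now apply the Cauchy--Schwarz inequality to the Taylor series of the function $(1-\cdot)^\gamma h$. This gives
\[
|1-\tau z|^{2\gamma}|h(\tau z)|^2\le\frac1{2\pi(1-\tau^2)}\int_{-\pi}^\pi|1-e^{i\lambda}|^{2\gamma}|h(e^{i\lambda})|^2d\lambda .
\]
It remains to note that $1-\tau^2\ge1/n$, $|1-e^{i\lambda}|\le|\lambda|$ and $|1-\tau z|\asymp|\mu|+1/n$.
\end{proof}

\end{document}
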